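# Exact thresholds and minimax constants for higher-order orthogonal iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the perturbation theorem of Luo, Raskutti, Yuan and Zhang for higher-order orthogonal iteration (HOOI) on tensors of order $d$. For $d\ge3$, the worst-case subspace error obeys an explicit scalar recursion, which yields the exact signal-to-noise threshold. We remove the exponential constants from the limiting error bounds. We also show that the minimax reconstruction constant at high signal strength is exactly $\sqrt{d+1}$, and that two sweeps of HOOI attain it.

## 1. Setting and known results

Let $Y=T+Z$ be a real tensor of order $d\ge2$, with $Z\neq0$. The mode-$k$ unfolding $T_{(k)}$ has rank $r_k$, column space $U_k\subset\mathbb R^{p_k}$ and least positive singular value $\lambda_k$. Put $\lambda=\min_k\lambda_k$.

We identify subspaces with orthonormal bases. For a tuple $V=(V_1,\dots,V_d)$ with $\dim V_k=r_k$, write $V_{-k}=\bigotimes_{j\ne k}V_j$. Let $\Pi_V$ be the orthogonal projection onto $\bigotimes_jV_j$, and let $\theta_k$ be the largest principal angle between $V_k$ and $U_k$.

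We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_q$ for the Schatten norm, and $\|\cdot\|_{q,r}$ for the $\ell_q$ norm of the $r$ largest singular values. The noise is measured by
$$
\xi=\sup_V\|\Pi_VZ\|_F,\qquad
\eta=\max_k\sup_V\|Z_{(k)}V_{-k}\|,\qquad
\tau_k=\|Z_{(k)}U_{-k}\|_{q,r_k},\qquad \tau=\max_k\tau_k .
$$
In [1], $\tau_k$ and $\tau$ are called $\tau_{1k}$ and $\tau_1$. Always $\eta\le\xi$ and $\eta\le\max_k\|Z_{(k)}\|$. When all ranks equal $r$, the tensor $Z=\sum_{i\le r}e_i^{\otimes d}$ has $\xi=\sqrt r\,\eta$.

**The algorithm.** Fix an ordered partition of the modes into blocks. A *step* simultaneously replaces $V_k$, for every $k$ in one block, by a leading $r_k$-dimensional left singular subspace of $Y_{(k)}V_{-k}$. A *sweep* treats each block once.

Singleton blocks give standard HOOI [2]. Symmetry groups as blocks give the algorithm of [1], but we need no symmetry. After $t$ sweeps, put
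$$
\widehat T^{(t)}=\Pi_{V^{(t)}}Y,\qquad
\Delta_k^{(t)}=\|\sin\Theta(V_k^{(t)},U_k)\|_q,\qquad
\Delta^{(t)}=\max_k\Delta_k^{(t)} .
$$

**Known results.** Theorem 3 of [1] assumes initial angles at most $\pi/4$ and $\lambda\ge4(1+\sqrt2)^d\xi$. It states
$$
\Delta^{(t)}\le2^{(d+3)/2}\,\tau/\lambda+2^{-t}\Delta^{(0)}. \tag{1}
$$
It also gives a mode-wise bound with leading term $2\tau_k/\lambda$, and a reconstruction bound that tends to $(2d+1)\xi$ as $\lambda/\xi\to\infty$. The minimax lower bound in [1] is $\xi/\sqrt2$. Optimality of the subspace bounds is left open there (Remark 6).

Remark 9 of [1] suggests that the exponential dependence on $d$ is not sharp. It reports that the 2021 preprint of Luo and Zhang [3] reduces this dependence to a polynomial, in the signal condition and in the reconstruction bound. I rely on that description of their result. The lower bounds below limit every result of this kind.

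Related work addresses different questions: overspecified ranks [4], random noise [5, 6, 7], convergence to stationary points [8], and the approximation ratio for the residual $\|Y-\widehat T\|_F$ [9].

## 2. New results

Define $F(x)=\frac12\arcsin(2x)$ for $0\le x<\frac12$, and $F(x)=\frac\pi2$ for $\frac12\le x\le\infty$. Given $\varepsilon>0$ and initial values $b_k\in[0,\pi/2]$, run the recursion
$$
b_k\ \leftarrow\ F\Big(\varepsilon\Big/\prod_{j\ne k}\cos b_j\Big) \tag{2}
$$
on the same schedule as HOOI.

**Theorem 1 (exact worst-case dynamics).**

(a) If $\eta\le\varepsilon\lambda$ and initially $\theta_k\le b_k$ for all $k$, then $\theta_k\le b_k$ after every step.

(b) Let $d\ge3$ and $\varepsilon<1/2$. Suppose all values in (2) before step $N$ are below $\pi/2$, and step $N$ assigns the value $b$ to mode $k$. For every $\delta>0$ there is an instance with $\max_j\|Z_{(j)}\|\le(\varepsilon+\delta)\lambda$ and initial angles at most the initial $b_j$, such that after step $N$
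$$
\theta_k\ge b-\delta,\qquad\text{and}\qquad \theta_k=\pi/2\ \text{ if } b=\pi/2 .
$$
If all initial $b_j$ are zero, this conclusion also holds at all later times.

The function $h(\theta)=\sin\theta\cos^d\theta$ increases up to $\theta_*=\arctan d^{-1/2}$ and then decreases. For $\theta_0\in[0,\pi/4]$, put
$$
\rho(\theta_0)=\frac1{h(\max\{\theta_0,\theta_*\})}.
$$
Thus $\rho(\pi/4)=2^{(d+1)/2}$. For $\theta_0\le\theta_*$, the value is
$$
\rho_d=\sqrt{d+1}\,(1+1/d)^{d/2}<\sqrt{\mathrm e(d+1)} .
$$

**Theorem 2 (exact threshold).**

(a) Suppose the initial angles are at most $\theta_0\le\pi/4$ and $\lambda>\rho(\theta_0)\eta$. Let $\theta_-$ be the smallest positive root of $h(\theta)=\eta/\lambda$, and set
$$
\beta_0=\max\{\theta_0,\theta_-\},\qquad
\beta_t=F\Big(\frac{\eta}{\lambda\cos^{d-1}\beta_{t-1}}\Big).
$$
Then all angles after $t$ sweeps are at most $\beta_t$, and $\beta_t\downarrow\theta_-$ geometrically.

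(b) Let $d\ge3$ and $\rho<\rho(\theta_0)$. There is an instance with initial angles at most $\theta_0$ and $\lambda\ge\rho\max_k\|Z_{(k)}\|\ge\rho\eta$ on which some angle becomes $\pi/2$. If $\rho<\rho_d$, the instance can start at the true subspaces, and the angle then stays at $\pi/2$ forever.

**Theorem 3 (error bounds).** Assume the hypotheses of Theorem 2(a). Put $c_t=\cos\beta_t\cos^{d-1}\beta_{t-1}$, so that $c_t\uparrow c_\infty=\cos^d\theta_->\mathrm e^{-1/2}$. Let $2\le q\le\infty$.

(a) For every $t\ge1$,
$$
\|\widehat T^{(t)}-T\|_F\le\sqrt{1+d/c_t^2}\;\xi .
$$

(b) If $t_0\ge1$ and $\gamma=(d-1)\eta/(\lambda c_{t_0})<1$, then for $t\ge t_0$,
$$
\Delta^{(t)}\le\frac{\tau}{\lambda c_{t_0}-(d-1)\eta}+\gamma^{\,t-t_0+1}\Delta^{(t_0-1)} .
$$

(c) If $\lambda\ge(d+1)\eta$, then $c_\infty\ge1-\eta/\lambda$ and
$$
\limsup_t\Delta^{(t)}\le\frac{\tau}{\lambda-d\eta},\qquad
\limsup_t\Delta_k^{(t)}\le\frac{1}{\lambda_k(1-\eta/\lambda)}\Big(\tau_k+\frac{(d-1)\eta\tau}{\lambda-d\eta}\Big).
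$$

For $d\ge3$ and the initialization of [1], the single condition $\lambda>2^{(d+1)/2}\eta$ gives both (a) and (c). For $d=3$ it reads $\lambda>4\eta$, whereas [1] requires about $56\,\xi$.

Under the hypotheses of [1] we have $c_1\ge2^{-d/2}$, and (b) applies with $t_0=1$ and $\gamma<1/8$. Hence (b) implies (1) for $q\ge2$. For $q<2$, inequality (1) is false, as Section 6 shows.

For the lower bounds, fix $\theta_0\in(0,\pi/4]$. Consider instances with all dimensions $p$, all ranks $r$, and initial angles at most $\theta_0$. An estimator is any function of $(Y,V^{(0)})$. Let $R_{p,r}(\Lambda)$ be the minimax Frobenius error for $T$ over instances with $\xi\le1$ and $\lambda\ge\Lambda$.

**Theorem 4 (minimax constants).** Let $d\ge3$.

(a) For every $\Lambda$, $\sup_{p,r}R_{p,r}(\Lambda)\ge\sqrt{d+1}$. Moreover,
$$
\lim_{\Lambda\to\infty}\ \sup_{p,r}R_{p,r}(\Lambda)=\sqrt{d+1},
$$
and two sweeps of HOOI attain this limit.

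(b) Already $R_{3,2}(\Lambda)\ge\sqrt{d/6}$ for every $\Lambda$.

(c) Let $p\ge2r$, $0<\bar\tau\le r^{1/q}\bar\eta$ and $\bar\eta\le\Lambda\sin\theta_0$. Over instances with $\lambda\ge\Lambda$, $\eta\le\bar\eta$ and $\tau\le\bar\tau$, every estimator of $U_1$ has worst-case $\|\sin\Theta\|_q$ error at least
$$
\frac{\bar\tau}{\Lambda}\sqrt{1-\bar\eta^2/\Lambda^2}.
$$

Since $\tau\le r^{1/q}\eta$ always holds, the restriction on $\bar\tau$ loses nothing. Thus the bound $\tau/(\lambda-d\eta)$ has the optimal leading constant. This answers the question in [1] for the error maximized over modes.

Rank two in (b) is the smallest possible. By Eisenmann and Uschmajew [10], a real tensor of rank at most two has Frobenius norm at most $\sqrt{\mathrm e}$ times its spectral norm. Returning any signal consistent with the data therefore gives $R_{p,1}\le2\sqrt{\mathrm e}$.

## 3. Upper bounds

As in [5] and [1], we treat each update as a matrix perturbation problem. The first lemma is a singular-subspace form of the Davis–Kahan $\sin2\Theta$ theorem [11]. We include its proof.

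**Lemma 5.** Let $A$ have rank $r$, let $s=\sigma_r(A)$, and suppose $\|E\|<s/2$. Put $\phi=F(\|E\|/s)$. Let $P$ project onto the leading $r$-dimensional left singular subspace of $A+E$. This subspace makes largest angle at most $\phi$ with the column space of $A$, and
$$
\|(I-P)A\|_q\le\|E\|_{q,r}/\cos\phi .
$$

*Proof.* Weyl's inequality gives $\sigma_r(A+uE)>\sigma_{r+1}(A+uE)$ for $0\le u\le1$. So the leading subspaces are unique and continuous in $u$.

Let $W,\widehat W$ be the leading right singular bases of $A$ and $A+E$. Let $\theta_L,\theta_R$ be the largest left and right angles. From $(I-P)(A+E)\widehat W=0$ we get
$$
(I-P)AW\,(W^\top\widehat W)=-(I-P)E\widehat W .
$$
Therefore
$$
\cos\theta_R\,\|(I-P)A\|_q\le\|E\|_{q,r}. \tag{3}
$$
For $q=\infty$ this gives $s\sin\theta_L\cos\theta_R\le\|E\|$. Transposing gives the same inequality with $L$ and $R$ exchanged.

Hence $\theta=\max\{\theta_L,\theta_R\}$ satisfies $s\sin\theta\cos\theta\le\|E\|<s/2$, so $\theta\ne\pi/4$. The same holds along the path $A+uE$, which starts at angle zero. Thus $\theta<\pi/4$, and so $\theta\le\phi$. Now apply (3). ∎

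**Proof of Theorem 1(a).** Consider an update of mode $k$. We may assume the new $b_k$ is below $\pi/2$. Write $Y_{(k)}V_{-k}=A+E$, where
$$
A=T_{(k)}U_{-k}\bigotimes_{j\ne k}U_j^\top V_j,\qquad E=Z_{(k)}V_{-k}. \tag{4}
$$
The square matrix $\bigotimes_{j\ne k}U_j^\top V_j$ has least singular value $\prod_{j\ne k}\cos\theta_j>0$. So $A$ has column space $U_k$ and $\sigma_{r_k}(A)\ge\lambda\prod_{j\ne k}\cos b_j$. Since $\|E\|\le\eta$, Lemma 5 and induction finish the proof. ∎

**Proof of Theorem 2(a).** Put $\varepsilon=\eta/\lambda$ and $g(\theta)=F(\varepsilon/\cos^{d-1}\theta)$. On $[\theta_-,\beta_0]$ we have $h\ge\varepsilon$, with equality only at $\theta_-<\pi/4$.

Consequently $\varepsilon/\cos^{d-1}\theta<1/2$ on this interval, $g(\theta_-)=\theta_-$, and $g(\theta)<\theta$ at its other points. Also $g$ is increasing and convex there. If $\beta_0>\theta_-$, convexity gives
$$
0\le\beta_t-\theta_-\le\Big(\frac{\beta_1-\theta_-}{\beta_0-\theta_-}\Big)^t(\beta_0-\theta_-),
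$$
with ratio below one. Otherwise $\beta_t$ is constant.

By induction and Theorem 1(a), all angles during sweep $t$ are at most $\beta_{t-1}$, and each updated angle is at most $\beta_t$. ∎

The next lemma replaces the expansion into $2^{d-1}$ blocks in [1]. It needs only $\eta$, even for the Frobenius norm.

**Lemma 6.** For $2\le q\le\infty$,
$$
\|Z_{(k)}V_{-k}\|_{q,r_k}\le\tau_k+\eta\sum_{j\ne k}\|\sin\Theta(V_j,U_j)\|_q .
$$

*Proof.* It suffices to bound $\|W^\top Z_{(k)}V_{-k}\|_q$ for every $W$ with $r_k$ orthonormal columns. Write $V_j=U_jC_j+D_j$ with $C_j=U_j^\top V_j$. The singular values of $D_j$ are the sines of the principal angles. Omitting mode $k$ from all products, we have
$$
V_{-k}=\bigotimes_iU_iC_i+\sum_{j\ne k}\Big(\bigotimes_{i<j}U_iC_i\Big)\otimes D_j\otimes\Big(\bigotimes_{i>j}V_i\Big).
$$
The $C_i$ are contractions, so the first term contributes at most $\tau_k$.

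For the $j$th term, take a thin SVD $D_j=Q\operatorname{diag}(\sigma)R^\top$. Discarding the right factors $C_i$ and $R^\top$ cannot decrease the norm. Let $X$ be $Z$ compressed by $W$ in mode $k$, by $Q$ in mode $j$, and by the indicated $U_i$ or $V_i$ elsewhere. Then $\|X_{(k)}\|\le\eta$ and $\|X_{(j)}\|\le\eta$.

Split $X_{(k)}=[X_1,\dots,X_{r_j}]$ by the mode-$j$ index. We must show
$$
\|[\sigma_1X_1,\dots,\sigma_{r_j}X_{r_j}]\|_q\le\eta\|\sigma\|_q .
$$
Let $(u_l)$ be an orthonormal eigenbasis of $\sum_a\sigma_a^2X_aX_a^\top$, and put $K_{la}=\|X_a^\top u_l\|^2/\eta^2$. The eigenvalues are $\eta^2\sum_aK_{la}\sigma_a^2$.

The row sums of $K$ are at most $\|X_{(k)}\|^2/\eta^2\le1$. Its column sums are $\|X_a\|_F^2/\eta^2\le\|X_{(j)}\|^2/\eta^2\le1$. By Jensen's inequality, $K$ is a contraction on $\ell_{q/2}$. This proves the claim. ∎

**Proof of Theorem 3.** Let $P$ project onto the subspace produced by the update of mode $k$ in sweep $t$. Lemma 5 and (4) give
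$$
\lambda_k\Delta_k^{(t)}\le\|(I-P)T_{(k)}\|_q\le c_t^{-1}\|Z_{(k)}V_{-k}\|_{q,r_k}, \tag{5}
$$
where $V$ is the state just before that update.

(a) Let $\Pi_k$ project onto $V_k^{(t)}$ in mode $k$, and put $\Pi=\prod_k\Pi_k$. These projections commute, so $I-\Pi\preceq\sum_k(I-\Pi_k)$, as in the usual analysis of the truncated higher-order SVD. Hence
$$
\|\Pi Y-T\|_F^2=\|\Pi Z\|_F^2+\|(I-\Pi)T\|_F^2\le\xi^2+\sum_k\|(I-\Pi_k)T\|_F^2 .
$$
Apply (5) with $q=2$, using $\|Z_{(k)}V_{-k}\|_{2,r_k}\le\xi$.

(b) Suppose all current errors in a sweep $t\ge t_0$ are at most $x$. By (5) and Lemma 6, an updated error is at most $\tau/(\lambda c_{t_0})+\gamma x$. This affine map has fixed point $x_*=\tau/(\lambda c_{t_0}-(d-1)\eta)$.

So a bound $x_*+y$ with $y\ge0$ persists throughout a sweep and improves to $x_*+\gamma y$ at its end. Start with $y=\Delta^{(t_0-1)}$.

(c) Put $x=\eta/(\lambda-\eta)\le1/d$. Bernoulli's inequality gives
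$$
h(\arcsin x)\ge x(1-dx^2/2)\ge x(1-x/2)\ge\frac{x}{1+x}=\frac\eta\lambda .
$$
Thus $\sin\theta_-\le x$, and $\lambda c_\infty=\eta/\sin\theta_-\ge\lambda-\eta\ge d\eta$.

Part (b) therefore applies for all large $t_0$. Letting $t\to\infty$ and then $t_0\to\infty$ proves the first limit. Inserting it into Lemma 6 and (5) proves the second. ∎

## 4. The recursion is attained

We unroll (2) into a tree and place an extremal example for Lemma 5 at each vertex. Each vertex is coupled to many children. Together they determine its update, while its effect on any one child is negligible.

**Proof of Theorem 1(b).** Let $M$ be a large integer. All $o(1)$ terms refer to $M\to\infty$ and are uniform over vertices and time.

*Step 1: the tree.* Each vertex $x$ has a mode and a target angle $b_x$. Each edge has one vertex of every mode, namely its owner and $d-1$ newly created children. There are three kinds of vertex.

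- An *internal vertex* has a type $(n,j)$, where step $n\ge1$ updates mode $j$. Its mode is $j$, and its target is the value that step assigns to $b_j$. It owns $M$ *signal edges* and $M$ *auxiliary edges*. In each of them, the child of mode $i$ has type $(n',i)$. Here $n'$ is the last step before $n$ that updates $i$, or $0$ if there is none.
- A *leaf* has type $(0,j)$ and target equal to the initial $b_j$. It owns one edge.
- The children in a leaf's edge are *anchors*. They have target $0$ and own no edges.

Start from a root of type $(N,k)$. Call the root *failing* if $b=\pi/2$. In that case make one change: the children in its auxiliary edges are leaves with target $0$. Call every internal vertex other than a failing root *regular*.

The tree is finite, the number of types does not depend on $M$, and two distinct edges share at most one vertex.

*Step 2: the tensors.* Give each vertex its own plane, with orthonormal basis $e_x,f_x$. The mode-$j$ space is the orthogonal sum of the planes of mode $j$. Put
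$$
w_x=\cos b_x\,e_x+\sin b_x\,f_x,\qquad w_x'=-\sin b_x\,e_x+\cos b_x\,f_x .
$$
For internal $x$, let $s_x=\prod_y\cos b_y$, where $y$ runs over the children in one signal edge.

If $x$ is regular, (2) gives $s_x>2\varepsilon$, $b_x<\pi/4$ and $s_x\sin b_x\cos b_x=\varepsilon$. Set $E_x=\varepsilon(w_xw_x'^\top+w_x'w_x^\top)$. Then $\|E_x\|=\varepsilon$ and
$$
C_x:=s_xe_xe_x^\top+E_x=s_x\cos^2b_x\;w_xw_x^\top+s_x\sin^2b_x\;w_x'w_x'^\top .
$$

Fix $\varepsilon'$ with $\varepsilon<\varepsilon'<\min\{\varepsilon+\delta,1/2\}$ and $\varepsilon'<s_x-\varepsilon$ for all regular $x$. A failing root has $s_x\le2\varepsilon$. For it, set $E_x=-\frac{s_x}2e_xe_x^\top+\varepsilon'f_xf_x^\top$. Then $\|E_x\|=\varepsilon'$ and
$$
C_x:=s_xe_xe_x^\top+E_x=\operatorname{diag}(s_x/2,\ \varepsilon').
$$
In both cases $C_x^2$ has a simple top eigenvalue, with eigenvector $w_x$. For leaves and anchors put $E_x=0$.

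Choose $K\ge1$ with $K\cos b_j\ge1$ for all initial $b_j$. Define $T$ and $Z$ by summing the following terms over all edges. Here $x$ is the owner, $y$ runs over the children, and each factor is placed in its own mode.

| Edge | Term of $T$ | Term of $Z$ |
|---|---|---|
| signal | $M^{-1/2}e_x\otimes\bigotimes_ye_y$ | $M^{-1/2}(E_xe_x)\otimes\bigotimes_yw_y$ |
| auxiliary | $0$ | $M^{-1/2}(E_xf_x)\otimes\bigotimes_yw_y$ |
| owned by a leaf | $Ke_x\otimes\bigotimes_ye_y$ | $0$ |

Since $d\ge3$, two distinct edges still differ after any one mode is deleted. Their terms therefore have orthogonal row spaces in every unfolding.

It follows that $T_{(j)}T_{(j)}^\top=\sum_x\mu_xe_xe_x^\top$, summed over the vertices of mode $j$, with every $\mu_x\ge1$. So $U_j$ is spanned by these $e_x$, and $\lambda\ge1$. Likewise $Z_{(j)}Z_{(j)}^\top$ is block diagonal with blocks $E_x^2+O(1/M)$, where the error comes from the parent's edge. Hence $\|Z_{(j)}\|\le\varepsilon+\delta$ for large $M$.

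*Step 3: an invariant set of states.* Call a state *split* if each $V_j$ is spanned by unit vectors $v_x$, one in each plane of mode $j$. Start with $v_x=w_x$ at leaves and $v_x=e_x$ elsewhere. This satisfies the required initial bounds.

In a split state, $Y_{(j)}V_{-j}$ is block diagonal after permuting columns and deleting zero columns. The block $B_x$ has two rows, and one column for each edge containing $x$. Its signal and noise parts have the form
$$
B_x=e_xa_x^\top+N_x,\qquad \|N_x\|^2\le\|E_x\|^2+1/M .
$$

We claim that there are numbers $\delta_x=o(1)$ such that the state always remains split and
$$
\angle(v_x,e_x)\le b_x+\delta_x\quad\text{for all }x. \tag{6}
$$
Angles here are between lines. We choose the $\delta_x$ from the bottom of the tree upwards. Assume that the current state is split and satisfies (6).

- For an anchor, $B_x$ is a multiple of $e_x$ of norm at least $1-o(1)$. Take $\delta_x=0$.
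- For a leaf, $\|a_x\|\ge K$ and $\|N_x\|\le M^{-1/2}$. By Lemma 5, the leading left singular vector of $B_x$ is within $\delta_x=F(M^{-1/2})$ of $e_x$.
- For a regular vertex, (6) for its children gives $\|a_x\|\ge s_x-o(1)$. Lemma 5 bounds the angle between the leading vector and $e_x$ by $F(\varepsilon/s_x+o(1))=b_x+o(1)$. This defines $\delta_x$ in terms of the children's values.
- For a failing root, (6) is vacuous.

By Weyl's inequality, every block except that of a failing root has $\sigma_1>\varepsilon'$ and $\sigma_2\le\varepsilon+o(1)$.

For a failing root, $B_xB_x^\top$ is exactly diagonal in the basis $e_x,f_x$. Its auxiliary children are within $o(1)$ of their targets. So the singular value belonging to $f_x$ lies in $[\varepsilon'-o(1),\varepsilon']$. This block therefore has $\sigma_1\ge\varepsilon'-o(1)$ and $\sigma_2\le\varepsilon'$.

Thus, for large $M$, we have $\sigma_1(B_x)>\sigma_2(B_y)$ whenever $x\ne y$. The update selects exactly one leading direction from each block, which proves the claim.

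*Step 4: the targets are reached.* We show by induction on $n$ that a vertex of type $(n,j)$ satisfies $\angle(v_x,w_x)=o(1)$ from step $n$ until the next update of mode $j$. For $n=0$ this is the initialization.

Let $n\ge1$. Just before step $n$, all children of $x$ are within $o(1)$ of their targets, by the choice of their types. For the special leaves of a failing root, use (6) instead.

Up to signs, $B_x$ then has $M$ columns $M^{-1/2}(C_xe_x+o(1))$ and $M$ columns $M^{-1/2}(C_xf_x+o(1))$. It has at most one further column, of norm $O(M^{-1/2})$. Hence $B_xB_x^\top=C_x^2+o(1)$, and its leading eigenvector is within $o(1)$ of $w_x$. This completes the induction.

At the root we obtain $\theta_k\ge b-o(1)$. At a failing root, $B_xB_x^\top$ is diagonal, so $v_x=\pm f_x$ exactly and $\theta_k=\pi/2$.

Finally, suppose all initial $b_j$ vanish. Then (6) keeps every leaf within $o(1)$ of its target forever. The same induction keeps each vertex of type $(n,j)$ within $o(1)$ of its target at all times from step $n$ on. ∎

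**Proof of Theorem 2(b).** Since $\rho_d>2$, we may assume $\rho>2$. Choose $\varepsilon$ with $1/\rho(\theta_0)<\varepsilon<1/\rho$, and put $g(\theta)=F(\varepsilon/\cos^{d-1}\theta)$. On $[\theta_0,\pi/4]$ we have $h<\varepsilon$, and hence $g(\theta)>\theta$.

Start (2) with every $b_k=\theta_0$, and suppose it never produces $\pi/2$. By monotonicity, after $t$ sweeps,
$$
g^t(\theta_0)\le\min_kb_k\le\pi/4 .
$$
So $g^t(\theta_0)$ increases to some $\theta\in[\theta_0,\pi/4]$. Passing to the limit in $\sin g(x)\cos g(x)\cos^{d-1}x=\varepsilon$ gives $h(\theta)=\varepsilon$, a contradiction.

Apply Theorem 1(b) at the first step that produces $\pi/2$, with $\delta=1/\rho-\varepsilon$. If $\rho<\rho_d$, use $\theta_0=0$. ∎

## 5. Proof of Theorem 4

In this section, $\xi(X)=\sup_V\|\Pi_VX\|_F$ for any tensor $X$. This is a norm.

**A two-point construction.** Take an orthogonal decomposition $\mathbb R^p=\mathcal A\oplus\mathcal A'\oplus\mathcal B$ with dimensions $n,n,m$, and put $r=n+m$. Let $J$ map $\mathcal A$ isometrically onto $\mathcal A'$ and vanish on $\mathcal A'\oplus\mathcal B$. Choose tensors
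$$
S_k\in\mathcal A^{\otimes k}\otimes\mathcal B^{\otimes(d-k)}\quad(0\le k\le d),\qquad X_0\in\mathcal A^{\otimes d}.
$$
For $k\ge1$, let $X_k$ be $S_k$ with $J$ applied in mode $k$. Put $X=\sum_{k=0}^dX_k$. Its summands lie in mutually orthogonal product subspaces. For $L>1$ define
$$
S(L)=\sum_{k=0}^dL^{d+1-k}S_k,\qquad
T_-=S(L)-X_0,\qquad
T_+=\Big(\bigotimes_{j=1}^d(I+L^{j-d-1}J)\Big)S(L).
$$

Expand $T_+$. A term that applies $J$ to $S_k$ in a nonempty set $H$ of modes vanishes unless $H\subset\{1,\dots,k\}$. In that case its coefficient is $1$ if $H=\{k\}$, and at most $1/L$ otherwise. Thus $T_+-T_-\to X$ as $L\to\infty$.

Suppose that $X\ne0$ and
$$
\sigma_r(S(L)_{(k)})\to\infty\quad\text{for every }k. \tag{7}
$$
For large $L$, both $T_\pm$ then have all ranks equal to $r$. Their signal strengths tend to infinity, and their subspaces tend to $\mathcal A\oplus\mathcal B$, which we use as the common initialization.

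Multiply both tensors by $2/\xi(T_+-T_-)$, and let $Y$ be their midpoint. Both explanations of $Y$ have noise level $\xi=1$. Every estimator errs by at least half their distance on one of them. Letting $L\to\infty$ gives
$$
R_{p,r}(\Lambda)\ge\|X\|_F/\xi(X)\quad\text{for every }\Lambda. \tag{8}
$$

**Part (a).** Fix $\delta\in(0,1)$, let $m=\lceil\delta n\rceil$, and take $n$ large. Choose $X_0,S_0,\dots,S_d$ to be independent centered isotropic Gaussians in their subspaces, each with expected squared norm $1$. Then $\|X\|_F^2\to d+1$ in probability as $n\to\infty$.

To check (7), restrict $S(L)_{(k)}$ to rows $\mathcal A\oplus\mathcal B$ and columns $\mathcal A^{\otimes(k-1)}\otimes\mathcal B^{\otimes(d-k)}$. The result is a fixed Gaussian matrix, formed from $S_k$ and $S_{k-1}$, with its rows multiplied by factors at least $L$. It has $r$ rows and at least $m^2\ge r$ columns. So (7) holds almost surely.

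Fix rank-$r$ orthogonal projections $P_j$, and put $\Pi=\bigotimes_jP_j$. Let
$$
a_j=\operatorname{tr}(P_jP_{\mathcal A})/n,\qquad a_j'=\operatorname{tr}(P_jP_{\mathcal A'})/n .
$$
Then $0\le a_j\le1$ and $a_j'\le1-a_j+m/n$. Independence and telescoping give
$$
\mathbb E\|\Pi X\|_F^2\le a_1\cdots a_d+\sum_{k=1}^da_1\cdots a_{k-1}a_k'\le1+\frac{dm}n .
$$
The covariance of $X$ is at most $m^{-d}I$. Gaussian concentration for Lipschitz functions therefore yields
$$
\mathbb P\Big(\|\Pi X\|_F>\sqrt{1+dm/n}+\delta\Big)\le\exp(-\delta^2m^d/2).
$$

By the volume bound, the rank-$r$ projections have a $(\delta/d)$-net in operator norm of size at most $(1+2d/\delta)^{p^2}$. Replacing each $P_j$ by a nearest net point changes $\Pi$ by at most $\delta$ in operator norm.

Since $p\le3n$ and $d\ge3$, we have $m^d/p^2\to\infty$. A union bound over $d$-tuples of net points shows that, with probability tending to one,
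$$
\xi(X)\le\sqrt{1+dm/n}+\delta+\delta\|X\|_F .
$$
Let $n\to\infty$ and then $\delta\to0$ in (8). This proves the lower bound $\sqrt{d+1}$.

For the upper bound, note that $\eta/\lambda\le1/\Lambda$. As $\Lambda\to\infty$, we have $\beta_1,\beta_2\to0$ uniformly, so $c_2\to1$. Apply Theorem 3(a) with $t=2$.

**Part (b).** Take $n=m=1$, with unit vectors $a$, $a'=Ja$ and $b$ spanning the three spaces. Let $S_k=a^{\otimes k}\otimes b^{\otimes(d-k)}$ and $X_0=0$. Then $\|X\|_F^2=d$.

In $S(L)_{(k)}$, consider rows $b,a$ and columns $b^{\otimes(d-1)},a^{\otimes(d-1)}$. This submatrix is triangular, with determinant $L^{d+2}$ and norm at most $2L^{d+1}$. So (7) holds.

Write $P_j=I-\nu_j\nu_j^\top$, where $\nu_j=x_ja+y_ja'+z_jb$ is a unit vector. Put
$$
u_k=|x_k|\prod_{j<k}\sqrt{1-x_j^2},\qquad v_k=|z_k|\prod_{j>k}\sqrt{1-z_j^2}.
$$
Telescoping gives $\sum u_k^2\le1$ and $\sum v_k^2\le1$. Computing mode by mode,
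$$
\langle X_k,\Pi X_k\rangle=(x_k^2+z_k^2)\prod_{j<k}(1-x_j^2)\prod_{j>k}(1-z_j^2)\le u_k^2+v_k^2 .
$$
For $k<l$, using $|x_jz_j|\le1/2$,
$$
|\langle X_k,\Pi X_l\rangle|=|x_ky_ky_lz_l|\prod_{j<k}(1-x_j^2)\prod_{k<j<l}|x_jz_j|\prod_{j>l}(1-z_j^2)\le2^{-(l-k-1)}u_kv_l .
$$
Apply Cauchy–Schwarz for each value of $l-k$. This gives $\|\Pi X\|_F^2\le2+2\sum_{i\ge0}2^{-i}=6$. Now use (8).

**Part (c).** Define $\phi\in(0,\theta_0]$ by $\sin\phi=\bar\tau/(r^{1/q}\Lambda)\le\bar\eta/\Lambda$. With orthonormal vectors $e_1,\dots,e_r,f_1,\dots,f_r$, put
$$
T_\pm=\Lambda\sum_{i=1}^r(\cos\phi\,e_i\pm\sin\phi\,f_i)\otimes e_i^{\otimes(d-1)} .
$$
Let $Y$ be the midpoint, and initialize every mode at $\operatorname{span}\{e_i\}$.

Each unfolding of either noise tensor has $r$ nonzero singular values, all equal to $\Lambda\sin\phi$. So both instances belong to the class.

The distance $\|\sin\Theta(V,W)\|_q=2^{-1/q}\|VV^\top-WW^\top\|_q$ is a metric. The two mode-1 subspaces are at distance $r^{1/q}\sin2\phi$. Any estimator therefore errs on one of them by at least half of this, which is $(\bar\tau/\Lambda)\cos\phi$. ∎

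## 6. The remaining hypotheses

**A $\pi/4$ start forces an exponential condition, even at rank one.** Let $e,f$ be orthonormal and $v=(e+f)/\sqrt2$. For small $\delta>0$, take
$$
T=e^{\otimes d},\qquad Z=\big(\delta f-2^{-(d-1)/2}e\big)\otimes v^{\otimes(d-1)} .
$$
Standard HOOI started at $(v,\dots,v)$ moves to $(f,v,\dots,v)$ and stays there. As $\delta\to0$, we have $\lambda/\xi\to2^{(d-1)/2}$. So the constant $2^{(d+1)/2}$ is optimal within a factor of two even when noise is measured by $\xi$. A polynomial condition requires a better initialization.

**The linear condition in Theorem 3(c) has the right order.** Take $T=\lambda e^{\otimes d}$ and $Z=e^{\otimes d}-\operatorname{Re}(e+\mathrm if)^{\otimes d}$. The last term is a classical example of a tensor with small real spectral norm. For $v_j=\cos t_j\,e+\sin t_j\,f$,
$$
\Big\langle Z,\bigotimes_jv_j\Big\rangle=\prod_j\cos t_j-\cos\sum_jt_j .
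$$
Thus $\eta=\xi\le2$ and $\tau=0$. If every $t_j=t$, then
$$
\Big\langle Y,\bigotimes_jv_j\Big\rangle=\lambda+\tfrac d2(d-1-\lambda)t^2+O(t^4).
$$
For $\lambda<d-1$ and small $t\neq0$, this exceeds the value $\lambda$ at the true subspaces. Standard HOOI never decreases $|\langle Y,\bigotimes_jv_j\rangle|$, so its error stays bounded away from zero.

Any theorem deducing $\limsup_t\Delta^{(t)}\le C\tau/\lambda$ from a warm start and $\lambda\ge K\xi$ therefore needs $K\ge(d-1)/2$.

**Inequality (1) fails for $q<2$.** Take $d=3$, ranks $(r,1,r)$, $\lambda=60\sqrt r$, and
$$
T=\lambda\sum_{i\le r}e_i\otimes e\otimes e_i,\qquad Z=\sum_{i\le r}f_i\otimes f\otimes e_i .
$$
Then $\tau=0$ and $\xi\le\sqrt r$, so the signal condition of [1] holds. Start modes 1 and 3 at the true subspaces, and mode 2 at $\cos t\,e+\sin t\,f$.

The first update produces $r$ angles equal to $\arctan(\tan t/\lambda)$. Hence $\Delta_1^{(1)}/\Delta^{(0)}\to r^{1/q-1/2}/60$ as $t\to0$. For $q<2$ and large $r$, this exceeds the factor $1/2$ in (1).

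**Scope.** The exact constants in Theorems 1, 2 and 4(a) are worst cases over all dimensions and ranks, and the extremal tensors are not symmetric. The upper bounds hold for every rank and every symmetry pattern. Better constants may hold for a fixed rank or a fixed symmetry class.
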